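\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\title{Singularities of Benenti Separation Coordinates\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Nijenhuis operators that admit a geodesically compatible metric near a scalar point, in every dimension and signature. This extends Akpan's classification for real-analytic surfaces. Our list is complete in the analytic category. It remains complete in the smooth category unless the discriminant is a nonzero flat germ, and we show that this exception contains uncountably many singularities. We also prove that a generic singularity of any Jordan type is linearisable, and we describe the singular set of the separation coordinates near every point where the operator is diagonalisable over the reals.
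\end{abstract}

\tableofcontents

\section{Introduction}

We consider the points at which orthogonal separation coordinates of a geodesic flow break down. On a surface, such coordinates diagonalise a Nijenhuis operator $L$ built from a quadratic first integral, and they degenerate where the eigenvalues of $L$ collide. The equation linking $L$ with the metric makes sense in any dimension. It governs geodesically equivalent metrics and the separable systems known as Benenti systems~\cite{BM03}. Bolsinov, Konyaev and Matveev asked which singular Nijenhuis operators satisfy it for some metric~\cite[Problem~4.2]{problems}. We answer this question for analytic operators near scalar points and, more generally, near points where $L$ is diagonalisable over $\R$.

Riemannian surfaces were treated in~\cite{kol,bmf}. Matveev~\cite{bif} described the collisions for Riemannian metrics of any dimension, assuming that $L$ has simple spectrum somewhere. In indefinite signature, every analytic $\operatorname{gl}$-regular Nijenhuis operator admits a compatible metric~\cite{app5}. Akpan and Bolsinov~\cite{AB} found all analytic Lorentzian surfaces with a quadratic integral near a singular point. From these results Akpan~\cite[Theorem~3]{Akpan} derived the normal forms SS1--SS6 of $L$ at a scalar point of an analytic surface. This is the theorem we extend. The linearisation of general Nijenhuis operators at scalar points is studied in~\cite{Konyaev} in dimension two and in~\cite{MS} in dimension three. The latter paper mentions scalar points of three-dimensional metrics as a future application.

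The proofs for Lorentzian surfaces depend on null coordinates, which are not available in higher dimensions. We work instead with Jacobi fields along the geodesics issuing from the singular point. This method does not use the two-dimensional classifications and does not need analyticity.

Proposition~\ref{prop} describes $L$ in normal coordinates at an arbitrary point $P$. Theorem~\ref{thm:lin} shows that, whatever the Jordan type of $L(P)$, an open and dense condition on $\dd\tr L(P)$ makes $L$ affine in suitable coordinates. The main result is Theorem~\ref{thm:main}, which lists the normal forms at scalar points and decides which of them are equivalent. Theorem~\ref{thm:diag} extends the list to diagonalisable points and gives the singular sets. Theorem~\ref{thm:wild} shows that the one assumption we make in the smooth case cannot be removed.

We do not classify the flat smooth singularities or the degenerate singularities with Jordan blocks. In dimension $n\ge3$ there are also orthogonal separation coordinates that are not of Benenti type, and we do not treat them.

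\section{Preliminaries and Main results}

Let $(M^n,g)$ be a (pseudo-)Riemannian manifold, $n\ge2$. All statements are local. Unless a category is specified, they hold both in the $C^\infty$ and in the real-analytic category. In the latter, ``smooth'' is to be read as ``analytic''.

Given a nondegenerate symmetric form $\la\cdot,\cdot\ra$, we write
\[
x^\flat=\la x,\cdot\ra,\qquad
x\odot y=x\otimes y^\flat+y\otimes x^\flat,\qquad
x\wedge y=x\otimes y^\flat-y\otimes x^\flat .
\]

\begin{Definition}
A $g$-self-adjoint operator field $L$ is \emph{(geodesically) compatible} with $g$ if, for all vectors $X$,
\begin{equation}\label{comp}
\nabla_XL=X\odot\Lambda,\qquad\text{where }\ \Lambda=\operatorname{grad}\lambda,\quad \lambda=\tfrac12\tr L .
\end{equation}
\end{Definition}

Such an operator is Nijenhuis. Where its spectrum is simple, the coordinates that diagonalise it are orthogonal separation coordinates~\cite{BM03}. For $n=2$, equation~\eqref{comp} says that $(\tr L)\Id-L$ is a Killing tensor. So in this dimension the compatible operators are exactly the operators associated with quadratic integrals in~\cite{Akpan}.

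For a constant metric on a vector space, direct differentiation shows that
\begin{equation}\label{flat}
L(x)=A+x\odot b+K\,x\otimes x^\flat
\end{equation}
is compatible for every self-adjoint $A$, vector $b$ and constant $K$; see~\cite[Theorem~3]{app2}.

\subsection{The operator near an arbitrary point}

Fix $P\in M$. Put $V=T_PM$, $\la\cdot,\cdot\ra=g_P$, $A=L(P)$ and $b=\Lambda(P)$. Let $\mu$ be the minimal polynomial of $A$, let $m=\deg\mu$, and let $\cA=\R[A]$. For $x\in V$ set
\[
C_x=\cA x,\qquad \cD_x=\cA x+\cA b .
\]

\begin{Definition}
A vector $x\in V$ is \emph{$A$-generic} if $\det\bigl(\la A^{i+k}x,x\ra\bigr)_{i,k=0}^{m-1}\ne0$, that is, if $C_x$ is nondegenerate and has dimension $m$.
\end{Definition}

These vectors form an open dense set (Lemma~\ref{lem:gen}). If $A$ is scalar, they are the non-null vectors.

We identify a neighbourhood of $P$ with a ball in $V$ by the exponential map. Let $J(x)\in GL(V)$ be $\dd_x\exp_P$ followed by parallel transport back to $P$ along the geodesic $s\mapsto sx$. Let $W(x)=\int_0^1\Lambda(sx)\,\dd s$, where $\Lambda(sx)$ is transported to $P$ in the same way. Both maps are smooth, $J(0)=\Id$ and $W(0)=b$.

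\begin{Proposition}\label{prop}
In normal coordinates, a compatible operator has the form
\begin{equation}\label{normal}
L(x)=J(x)^{-1}\bigl(A+x\odot W(x)\bigr)J(x).
\end{equation}
If $x$ is $A$-generic, then
\begin{enumerate}
\item $J(x)$ preserves $\cD_x$ and $\cD_x^\perp$, $\ W(x)\in\cD_x$, and $W(x)-J(x)b\in C_x$;
\item $L(x)-A$ has image in $\cD_x$ and vanishes on $\cD_x^\perp$;
\item the differentials of the coefficients of the characteristic polynomial of $L$ vanish on $\cD_x^\perp$.
\end{enumerate}
\end{Proposition}

\begin{Theorem}\label{thm:lin}
Let $L$ be compatible with $g$, and suppose that $b=\Lambda(P)$ is generic with respect to $A=L(P)$. Then there are $V$-valued coordinates $y$ centred at $P$, with $\dd y|_P=\Id$, in which
\[
L=A+y\odot b .
\]
In particular, $L$ is compatible with a flat metric.
\end{Theorem}

By~\eqref{flat}, every pair $(A,b)$ occurs, so the theorem describes the generic singularity of each Jordan type. For $\operatorname{gl}$-regular $A$ the hypothesis means that $L$ is differentially non-degenerate, and a normal form is known from~\cite{BKM1}. Here $A$ may have any number of Jordan blocks for each eigenvalue.

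\subsection{Normal forms near a scalar point}

As in~\cite{Akpan}, we call $P$ a \emph{singular scalar point} if $L(P)=\lambda_0\Id$ but there are non-scalar points arbitrarily close to $P$. At such a point put
\[
D_L=2\tr\bigl((L-\lambda_0\Id)^2\bigr)-\bigl(\tr(L-\lambda_0\Id)\bigr)^2 .
\]
If $L$ is compatible, then $L-\lambda_0\Id$ has rank at most two by~\eqref{normal}. So $n-2$ eigenvalues equal $\lambda_0$, and $D_L$ is the squared difference of the other two. For $n=2$ it is the usual discriminant.

In the next theorem, $x$ is the position vector in $\R^n$, the form $\la\cdot,\cdot\ra$ is constant and nondegenerate, and $q=\frac12\la x,x\ra$. In the series (C) we use coordinates $x=(u,v,z)\in\R\times\R\times\R^{n-2}$ with
\begin{equation}\label{nullcoord}
q=uv+\tfrac12Q(z),
\end{equation}
where $Q$ is a nondegenerate quadratic form.

\begin{Theorem}\label{thm:main}
Let $P\in M^n$ be a singular scalar point of an operator field $L$, with $L(P)=\lambda_0\Id$. In the $C^\infty$ case, assume that $D_L$ either vanishes identically near $P$ or has a nonzero Taylor series at $P$. Then $L$ admits a compatible metric near $P$ if and only if, in suitable coordinates centred at $P$, the operator $L-\lambda_0\Id$ is one of the following:
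\begin{itemize}
\item[$(\mathrm A)$] $x\odot b$, where $\la b,b\ra=1$;
\item[$(\mathrm B)$] $x\otimes x^\flat$;
\item[$(\mathrm C_0)$] $x\otimes\dd(v+q)+\partial_u\otimes\dd q$;
\item[$(\mathrm C_1)$] $x\otimes\dd\bigl(v\sqrt{1+2q}\,\bigr)+\partial_u\otimes\dd\sqrt{1+2q}$;
\item[$(\mathrm C_j)$] $x\otimes\dd(v+qv^j)+\partial_u\otimes\bigl((1-jqv^{j-1})\,\dd q-j^2q^2v^{j-2}\,\dd v\bigr)$, where $j=2,3,\dots$;
\item[$(\mathrm C_\infty)$] $x\otimes\dd v+\partial_u\otimes\dd q$.
\end{itemize}
Two operators from this list are equivalent at the origin if and only if they have the same label and their forms $\la\cdot,\cdot\ra$ have the same signature. The only exception is $(\mathrm C_\infty)$, where opposite signatures also give equivalent operators.
\end{Theorem}

\begin{Remark}
For $n=2$ we recover~\cite[Theorem~3]{Akpan}. Type $(\mathrm A)$ gives SS1 and SS5, type $(\mathrm B)$ gives SS3 and $\pm$SS6, type $(\mathrm C_j)$ gives SS2 with $s=j+2$, and $(\mathrm C_\infty)$ gives SS4. For $n\ge3$ the general formula for $(\mathrm C_j)$ would have a pole when $j=1$, so this case needs its own normal form.
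\end{Remark}

\begin{Remark}\label{rem:riem}
The assumption on $D_L$ is used only when $\Lambda(P)$ is a nonzero null vector. In particular, it is not needed for smooth Riemannian metrics.
\end{Remark}

\subsection{Separation coordinates and the singular set}

Let $\Delta_L$ be the set of points where $L$ has a multiple eigenvalue. On analytic surfaces it is the singular set of the separation coordinates~\cite[Proposition~1]{Akpan}, and we keep this name in general.

\begin{Theorem}\label{thm:diag}
Suppose that $L(P)$ is diagonalisable over $\R$.
\begin{enumerate}
\item An analytic operator $L$ admits a compatible metric near $P$ if and only if it is a direct product of one-dimensional operators, constant scalar operators and operators from Theorem~\ref{thm:main}, where different factors have different eigenvalues at $P$.
\item A $C^\infty$ operator $L$ admits a compatible Riemannian metric near $P$ if and only if it is such a product, in which every factor from Theorem~\ref{thm:main} has type $(\mathrm A)$ or $(\mathrm B)$ with a definite form.
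\item Suppose that a product as in assertion~1 has simple spectrum at points arbitrarily close to $P$. Then its factors have dimension at most three, and $\Delta_L$ is the union of the preimages of their singular sets. The three-dimensional factors are listed in Table~\ref{tab}. Their separation coordinates are the two roots of $t^2-2\lambda t+\sigma$ and the third coordinate shown there.
\end{enumerate}
\end{Theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
Type & $\lambda$ & $\sigma$ & Third coordinate & Singular set\\ \hline
$(\mathrm A)$ & $x_1$ & $-Q$ & $x_2:x_3$ & $Q\,(x_1^2+Q)=0$\\
$(\mathrm C_0)$ & $v+q$ & $v^2$ & $z/v$ & $vq\,(2v+q)=0$\\
$(\mathrm C_1)$ & $v\sqrt{1+2q}$ & $v^2$ & $z/v$ & $vq=0$\\
$(\mathrm C_j)$, $2\le j<\infty$ & $v+qv^j$ & $v^2$ & $z/v$ & $vq=0$
\end{tabular}
\caption{Here $\lambda_0=0$. In the first row, $b=\partial_{x_1}$ and $\la x,x\ra=x_1^2+Q(x_2,x_3)$.}
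\label{tab}
\end{table}

Thus five singular sets occur at a three-dimensional scalar point. Type $(\mathrm A)$ gives a line, a quadratic cone with its axis, or a cone with two tangent planes. The series (C) gives a cone with one tangent plane, to which $(\mathrm C_0)$ adds a smooth surface tangent to that plane.

On an analytic surface, a nonempty proper singular set is locally a point, a curve or a pair of crossing curves~\cite[Theorem~4]{Akpan}. No such description holds for smooth metrics.

\begin{Theorem}\label{thm:wild}
Let $K\subset\R$ be a closed nowhere dense set containing $0$. Near the origin of $\R^2(x,y)$ there is a $C^\infty$ Lorentzian metric with a compatible operator $L$ whose set of scalar points is $\{0\}\times K$ and for which
\[
\Delta_L=\{x=0\}\cup\{y\in K\}.
\]
In particular, $\Delta_L$ can be nowhere dense and have positive measure, and there are uncountably many topologically inequivalent singular scalar points.
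\end{Theorem}

\section{Proofs}

We use two known results.

\smallskip
\textbf{Finite type} \cite{Sin,EM}. Put $S=\nabla\Lambda$. The covariant derivative of the triple $(L,\Lambda,\tr S)$ is a linear function of this triple. Hence, on a connected manifold, $L\equiv0$ if the triple vanishes at one point.

\smallskip
\textbf{Splitting and gluing} \cite{split,tams}. Suppose that the characteristic polynomial of $L(P)$ is written as a product of pairwise coprime real monic polynomials. Then near $P$ there is a corresponding decomposition $M=\prod M_i$, with compatible pairs $(h_i,L_i)$ on $M_i$, such that
\begin{equation}\label{glue}
L=\bigoplus_iL_i,\qquad g=\bigoplus_i h_i\prod_{k\ne i}\chi_k(L_i),
\end{equation}
where $\chi_k$ is the characteristic polynomial of $L_k$. Conversely, \eqref{glue} produces a compatible pair from any compatible pairs with disjoint spectra.

\smallskip
We also need a standard identity for $\chi(t)=\det(t\Id-L)$. By~\eqref{comp}, the derivative of $\chi(t)$ along $X$ is $-2\chi(t)\,g\bigl((t\Id-L)^{-1}X,\Lambda\bigr)$. Therefore
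\begin{equation}\label{N}
\dd\chi(t)\circ(t\Id-L)=-2\chi(t)\,\dd\lambda .
\end{equation}

\subsection{Proof of Proposition~\ref{prop}}

The idea is that the Jacobi equation splits in a parallel frame. For ellipsoids and certain Liouville manifolds, a splitting of this kind was found by Itoh and Kiyohara~\cite[Proposition~5.1]{IK}.

Write $G=(t\Id-A)^{-1}$. The operator $\mu(t)G$ is polynomial in $t$, so $\rho_x(t)=\mu(t)\la Gx,x\ra$ is a polynomial of degree less than $m$.

\begin{Lemma}\label{lem:gen}
A vector $x$ is $A$-generic if and only if $\rho_x$ and $\mu$ are coprime. Such vectors form an open dense set.
\end{Lemma}

\begin{proof}
For a complex root $\zeta$ of $\mu$ put $\mu_\zeta=\mu/(t-\zeta)$. Then $\rho_x(\zeta)=\la\mu_\zeta(A)x,x\ra$. The kernel of the form $\la p_1(A)x,p_2(A)x\ra$ on $\mathbb C[t]/(\mu)$ is an ideal, and every nonzero ideal contains some $\mu_\zeta$. Since $t\mu_\zeta\equiv\zeta\mu_\zeta$, this element lies in the kernel exactly when $\rho_x(\zeta)=0$. Finally, $\mu_\zeta(A)$ is nonzero and self-adjoint, so $\rho_x(\zeta)$ is a nonzero quadratic form in $x$.
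\end{proof}

\begin{Lemma}\label{lem:alg}
Let $x$ be $A$-generic. Let $\cR$ be a self-adjoint operator such that $\cR x=0$ and $[\cR,A]=x\wedge\xi$ for some vector $\xi$. Then $\xi\in C_x$. Moreover, $\cR$ preserves $C_x$ and $C_x^\perp$, and it commutes with $A$ on $C_x^\perp$.
\end{Lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $C_x^\perp$. It commutes with $A$. We have
\[
(t\Id-A)\cR Gx=\cR x+[\cR,A]Gx=\la\xi,Gx\ra x-\la x,Gx\ra\xi .
\]
Applying $\mu(t)\pi G$ gives
\[
\pi\cR\,\mu(t)Gx=-\rho_x(t)\,G\pi\xi .
\]
The left side is polynomial in $t$, and $\rho_x$ does not vanish at the poles of $G$. So $G\pi\xi$ has no poles. It tends to zero at infinity, hence $\pi\xi=0$. Then $\pi\cR Gx=0$ for all $t$, so $\cR$ preserves $C_x$ and therefore $C_x^\perp$. Lastly, $x\wedge\xi$ vanishes on $C_x^\perp$.
\end{proof}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let $\cR_X=R(\cdot,X)X$ be the Jacobi operator. The second assertion of the next lemma is known from the theory of sectional operators~\cite{fubini,sectional}. We include a short proof.

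\begin{Lemma}\label{lem:curv}
For every tangent vector $X$ we have $[\cR_X,L]=X\wedge SX$. At each point, $S$ is a polynomial in $L$.
\end{Lemma}

\begin{proof}
The Ricci identity applied to~\eqref{comp} reads
\begin{equation}\label{ricci}
[R(X,Y),L]=Y\odot SX-X\odot SY .
\end{equation}
Put $R(X,Y,Z,T)=g(R(X,Y)Z,T)$ and $B(X,Y;Z,T)=g\bigl((Y\odot SX-X\odot SY)Z,T\bigr)$. Then~\eqref{ricci} becomes $R(X,Y,LZ,T)-R(X,Y,Z,LT)=B(X,Y;Z,T)$. Hence
\begin{align*}
g([\cR_X,L]Y,Z)&=R(Z,X,X,LY)-R(Y,X,X,LZ)\\
&=R(Z,X,LX,Y)-R(Y,X,LX,Z)+B(Y,X;X,Z)-B(Z,X;X,Y).
\end{align*}
Set $\Omega=g\bigl((X\wedge SX)Y,Z\bigr)$. By the first Bianchi identity, the first two terms give $R(Y,Z,X,LX)=-\frac12B(Y,Z;X,X)=-\Omega$. Since $S$ is self-adjoint, the last two terms give $2\Omega$. This proves the first assertion.

Multiplying~\eqref{ricci} by $L$ and taking the trace gives $[S,L]=0$. Now fix a point. Lemma~\ref{lem:alg}, with $L$ in place of $A$, shows that $SX\in\R[L]X$ for every $L$-generic $X$. Choose such a vector $X_0$ and write $SX_0=p(L)X_0$. The self-adjoint operator $S'=S-p(L)$ vanishes on $\R[L]X_0$. For $X$ near $X_0$ we therefore have
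\[
S'X\in\R[L]X\cap(\R[L]X_0)^\perp=0 .
\]
Thus $S'=0$.
\end{proof}

We now prove the proposition. Identify the tangent spaces along $s\mapsto sx$, $0\le s\le1$, with $V$ by parallel transport. Put $w(s)=sW(sx)$. Then $w'=\Lambda$ and $w''=Sx$, and integrating~\eqref{comp} gives $L=A+x\odot w$. This proves~\eqref{normal}.

Let $\cR(s)$ be the Jacobi operator along this geodesic. As $\cR x=0$, we have $[\cR,x\odot w]=-x\wedge\cR w$. Lemma~\ref{lem:curv} then yields
\[
[\cR,A]=x\wedge(w''+\cR w).
\]
Assume that $x$ is $A$-generic, and let $\pi$ be as above. By Lemma~\ref{lem:alg}, each $\cR(s)$ preserves $C_x$ and $C_x^\perp$ and commutes with $A$ on $C_x^\perp$. The same lemma gives
\begin{equation}\label{jac}
\pi w''+\cR\,\pi w=0 .
\end{equation}
The matrix $sJ(sx)$ solves the Jacobi equation with initial data $(0,\Id)$. Hence $J(sx)$ also preserves $C_x$ and $C_x^\perp$ and commutes with $A$ on $C_x^\perp$. Since $w(0)=0$ and $w'(0)=b$, equation~\eqref{jac} implies
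\[
e(s):=\pi W(sx)=J(sx)\pi b .
\]
In particular, $W(x)-J(x)b\in C_x$. It also follows that the vectors $A^ie(s)$ with $0\le i<d:=\dim\cA\pi b$ form a basis of $\cA e(s)$ for every $s\in[0,1]$.

The subspace $C_x+\cA w$ contains $x$ and is invariant under $A+x\odot w$. By Lemma~\ref{lem:curv} it contains $Sx=w''$. So~\eqref{jac} gives $\cR(s)e(s)\in\cA e(s)$ for $s>0$, and by continuity for $s=0$. Thus $\cR(s)e(s)=p_s(A)e(s)$, where the polynomial $p_s$ has degree less than $d$ and depends continuously on $s$.

Equation~\eqref{jac} now reads $\pi w''=-p_s(A)\pi w$. This linear equation preserves $\cA\pi b$, and the initial data lie in that subspace. Hence $e(s)\in\cA\pi b$, and $\cA e(s)=\cA\pi b$ by dimension. Consequently $w(s)\in\cD_x$, and every $\cR(s)$ preserves $\cD_x=C_x\oplus\cA\pi b$. Being self-adjoint, $\cR(s)$ also preserves $\cD_x^\perp$. The same then holds for $J(x)$, which proves assertion~1.

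Assertion~2 follows from $L-A=J^{-1}[A,J]+J^{-1}(x\odot W)J$, because $[A,J]$ has image in $C_x$ and vanishes on $C_x^\perp$. For $\xi\in\cD_x^\perp$ we have $\dd\lambda(\xi)=\la w'(1),J\xi\ra=0$. Since $\cD_x^\perp$ is $L$-invariant, \eqref{N} gives assertion~3. \qed

\subsection{Proof of Theorem~\ref{thm:lin}}

Put $L_0(y)=A+y\odot b$, and let $\chi_0(t,y)$ be its characteristic polynomial. We first find a coordinate change that matches the characteristic polynomials. We then show that it matches the operators.

\textbf{Step 1: rotating $W$ into $C_b$.}
Since $b$ is $A$-generic, the relation
\[
\la\alpha x,y\ra=\la\alpha\,(x|y)\,b,b\ra\qquad\text{for all }\alpha\in\cA
\]
defines a symmetric $\cA$-bilinear form $(x|y)\in\cA$ with $(b|b)=\Id$. If $(e|e)$ is invertible, the reflection $s_e(x)=x-2(e|e)^{-1}(x|e)e$ preserves this form. It is therefore an isometry of $V$ commuting with $A$.

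For any vector $W$ near $b$, let $a\in\cA$ be the square root of $(W|W)$ close to $\Id$. Put $e=a^{-1}W$ and $O=s_bs_{e+b}$. Then $OW=ab$, and $O=\Id$ if $W=b$. Thus $A+x\odot W$ is conjugate to $A+Ox\odot ab$. Write $Ox=x_0+x'$ with $x_0\in C_b$ and $x'\in C_b^\perp$.

\textbf{Step 2: matching the characteristic polynomials.}
Let $\chi_A$ be the characteristic polynomial of $A$. The determinant formula for a perturbation of rank two is
\[
\det(t\Id-A-x\odot W)=\chi_A(t)\bigl[(1-\la Gx,W\ra)^2-\la Gx,x\ra\la GW,W\ra\bigr].
\]
Applied to $Ox$ and $ab$, it gives
\begin{equation}\label{char}
\frac{\mu}{\chi_A}\det(t\Id-A-x\odot W)=p_{x_0,a}-\rho_{ab}\la Gx',x'\ra ,
\end{equation}
where $p_{x_0,a}$ is the characteristic polynomial of $A+x_0\odot ab$ on $C_b$. Set
\[
y'=ax',\qquad r=\rho_b\la Gy',y'\ra-\rho_{ab}\la Gx',x'\ra .
\]
Represent $a$ by a polynomial $a(t)$. Then $Ga^2-a(t)^2G$ is polynomial in $t$, and so is $\mu G$. It follows that $r$ is a polynomial. Its behaviour at infinity shows that $\deg r<m$.

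The map $y_0\mapsto p_{y_0,\Id}$ sends $C_b$ to the monic polynomials of degree $m$, and $0$ to $\mu$. Its differential at $0$ is $y_0\mapsto-2\mu\la Gy_0,b\ra$, which is injective because $C_b$ is nondegenerate. So it is a local diffeomorphism, and we may define $y_0$ by $p_{y_0,\Id}=p_{x_0,a}+r$.

The map $\Psi(x,W)=y_0+y'$ is analytic near $(0,b)$. By construction and~\eqref{char},
\[
\Psi(0,W)=0,\qquad \Psi(x,b)=x,\qquad \Psi(x,W)\in\cD_x+\cA W,
\]
and $\chi_0(t,\Psi(x,W))=\det(t\Id-A-x\odot W)$. Put $\Phi(x)=\Psi(x,W(x))$. Then $\dd\Phi(0)=\Id$ and $\chi(t,x)=\chi_0(t,\Phi(x))$. By Proposition~\ref{prop}, $\Phi(x)\in\cD_x$ for every $A$-generic $x$.

\textbf{Step 3: matching the operators.}
We show that $\Theta=\dd\Phi\circ L-L_0(\Phi)\circ\dd\Phi$ vanishes. It suffices to work on the open dense set where $x$ is $A$-generic and the component $y'$ of $y=\Phi(x)$ is generic for $A|_{C_b^\perp}$. The second condition is empty if $C_b^\perp=0$.

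On this set $\cD_y=C_b\oplus C_{y'}$ has the largest possible dimension. Since $\cD_y\subset\cD_x$, we get $\cD_x=\cD_y$, and this subspace has constant dimension. So locally $\Phi(x)=\alpha(x)x+\gamma(x)b$ with smooth $\cA$-valued functions $\alpha$ and $\gamma$. The operators $\dd\Phi-\alpha$, $L-A$ and $L_0(y)-A$ all have image in the $\cA$-invariant subspace $\cD_x$. As $\alpha$ commutes with $A$, we obtain $\im\Theta\subset\cD_y$.

Both $L$ and $L_0$ satisfy~\eqref{N}, so $\dd\chi_0(t)\circ\Theta=0$ for all $t$. It remains to check that a vector $\xi\in\cD_y$ annihilated by all $\dd\chi_0(t)$ is zero. Write $\xi=\xi_0+\xi'$ with $\xi_0\in C_b$ and $\xi'\in C_{y'}$. Differentiating~\eqref{char} with $W=b$ gives
\[
\dd p_{y_0,\Id}(\xi_0)=2\rho_b\la G\xi',y'\ra .
\]
Since $\rho_b$ and $\mu$ are coprime, $\la G\xi',y'\ra$ has no poles and therefore vanishes. As $C_{y'}$ is nondegenerate, $\xi'=0$. Then $\xi_0=0$ by Step~2. \qed

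\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $\lambda_0=0$. Suppose first that $L$ is compatible with $g$. In normal coordinates we have $A=0$, $C_x=\R x$ and $\cD_x=\operatorname{span}(x,b)$. Put $v=\la b,x\ra$, so that $b^\flat=\dd v$ and $x^\flat=\dd q$. We write $E$ for differentiation along the position vector.

By the Gauss lemma, $Jx=x$ and $\la J\xi,x\ra=\la\xi,x\ra$ for all $\xi$. By Proposition~\ref{prop}, the smooth field $Y=J^{-1}W-b$ satisfies $Y^ix^k=Y^kx^i$ on a dense set, hence everywhere. Since $n\ge2$, Hadamard's lemma gives $Y=\frac12hx$ with $h$ smooth. Thus $W=Jb+\frac12hx$, and~\eqref{normal} becomes
\begin{equation}\label{scal}
L=x\otimes\beta+b\otimes\dd q+h\,x\otimes\dd q,\qquad \beta=\la Jb,J\,\cdot\,\ra=g(b,\cdot).
\end{equation}
Moreover, $\chi(t)=t^{n-2}(t^2-2\lambda t+\sigma)$, where
\begin{equation}\label{inv}
\lambda=v+hq,\qquad \sigma=v^2-2q\,\beta(b),\qquad D_L=4(\lambda^2-\sigma)=8q\la W,W\ra .
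\end{equation}
Identity~\eqref{N} reduces to
\begin{equation}\label{N2}
L^*\dd\sigma=2\sigma\,\dd\lambda,\qquad L^*\dd\lambda=2\lambda\,\dd\lambda-\tfrac12\dd\sigma .
\end{equation}

\medskip
\textbf{The case $\la b,b\ra\ne0$.}
Theorem~\ref{thm:lin} gives $L=y\odot b$. This operator does not change if we multiply the form by a nonzero constant and divide $b$ by the same constant. So we can arrange $\la b,b\ra=1$, which is~(A).

\medskip
\textbf{The case $b=0$.}
Here $L=h\,x\otimes\dd q$, $\lambda=hq$ and $S(P)=h(0)\Id$. Since $L\not\equiv0$, the finite type property gives $h(0)\ne0$. Assertion~3 of Proposition~\ref{prop} gives $\dd h\wedge\dd q=0$. Hence $a=\sqrt{|h|}$ satisfies $2q\,\dd a=(Ea)\,\dd q$. For $y=ax$ we compute
\[
\dd y\circ L=h(a+Ea)\,x\otimes\dd q=\pm(y\otimes y^\flat)\circ\dd y .
\]
Absorbing the sign into the form gives~(B).

\medskip
\textbf{The case of a nonzero null vector $b$.}
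Choose linear coordinates~\eqref{nullcoord} with $b=\partial_u$. For $v\ne0$, the plane $\cD_x$ is Lorentzian and $\cD_x^\perp=\ker\dd v\cap\ker\dd q$. By continuity, Proposition~\ref{prop} holds at all such points.

Call a smooth $1$-form \emph{basic} if it vanishes on $\cD_x^\perp$ whenever $v\ne0$. Call a function basic if its differential is. By Proposition~\ref{prop}, $\beta$, $\lambda$ and $\sigma$ are basic. For $n\ge3$, every basic form can be written uniquely as
\begin{equation}\label{basic}
\theta=\theta_1\,\dd v+\theta_2\,\dd q\qquad\text{with smooth }\theta_1,\theta_2 .
\end{equation}
Indeed, $\theta(\partial_u)\,\partial q/\partial z^i=v\,\theta(\partial_{z^i})$, so $\theta(\partial_u)$ vanishes on $\{v=0\}$. With $\theta_2=\theta(\partial_u)/v$, the form $\theta-\theta_2\dd q$ annihilates $\partial_u$ and all $\partial_{z^i}$. For a basic function $f$ and $n\ge3$ we write $\dd f=\partial_1f\,\dd v+\partial_2f\,\dd q$. Then $f_u=v\,\partial_2f$ and $Ef=v\,\partial_1f+2q\,\partial_2f$.

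\textbf{Step 1: the function $\sigma$ is a square.}
We claim that, for a smooth function $k$,
\begin{equation}\label{beta}
\beta=\dd v+k\,(2q\,\dd v-v\,\dd q),\qquad\text{and hence}\qquad\sigma=v^2(1+2kq).
\end{equation}
The form $\theta=\beta-\dd v$ is basic and annihilates $x$. If $n\ge3$, then~\eqref{basic} gives $v\theta_1+2q\theta_2=0$. So $\theta_2$ vanishes on $\{v=0\}$, and we take $k=-\theta_2/v$.

If $n=2$, the Gauss lemma gives $ug_{uu}+v(g_{uv}-1)=0$ and $u(g_{uv}-1)+vg_{vv}=0$. Hence $u^2g_{uu}=v^2g_{vv}$, and $k=-g_{uu}/v^2$ is smooth. The two sides of the formula for $\beta$ then agree on $x$ and on $b$, which proves the claim.

\textbf{Step 2: the subcase $D_L\equiv0$.}
By~\eqref{inv}, $W$ is null. For $v\ne0$, the nonzero vector $W(sx)$ stays in the Lorentzian plane $\cD_x$ and equals $b$ at $s=0$. Hence $W=\alpha b$ with $\alpha$ smooth and $\alpha(0)=1$. The vector $\Lambda(x)$, transported to $P$, is then $w'(1)=(\alpha+E\alpha)b$. Therefore
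\[
\lambda_u=(\alpha+E\alpha)\la b,Jb\ra=-\tfrac12(\alpha+E\alpha)hv .
\]
The field $Z=2u\partial_u+\sum z^i\partial_{z^i}$ satisfies $Zv=0$ and $Zq=2q$. So $Z-\frac{2q}vb\in\cD_x^\perp$, and
\[
Z(hq)=Z\lambda=\frac{2q}{v}\lambda_u=-(\alpha+E\alpha)\,hq .
\]
In a small coordinate box, $|hq|$ thus does not decrease along the backward trajectories of $Z$. These trajectories converge to points where $q=0$, so $h\equiv0$. Then $\sigma=\lambda^2=v^2$, which gives $k\equiv0$. Now~\eqref{scal} is $(\mathrm C_\infty)$.

\textbf{Step 3: reduction to the function $\lambda$.}
From now on, $D_L$ has a nonzero Taylor series. The function $a=\sqrt{1+2kq}$ is basic, because $\sigma=(av)^2$. So the change $x\mapsto ax$ preserves the distributions $\cD$ and $\cD^\perp$. It is tangent to the identity and replaces $(v,q)$ by $(av,a^2q)$. As $a-1$ is divisible by $q$, in the new coordinates we have
\[
\sigma=v^2,\qquad\lambda=v+q\phi
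\]
with a smooth basic function $\phi$.

The first identity in~\eqref{N2} now reads $L^*\dd v=v\,\dd\lambda$. Hence the image of $L-x\otimes\dd\lambda$ lies in $\cD_x\cap\ker\dd v=\R\partial_u$. Together with the second identity in~\eqref{N2}, this gives
\begin{equation}\label{omega}
L=x\otimes\dd\lambda+\partial_u\otimes\omega,\qquad
\lambda_u\,\omega=(2\lambda-E\lambda)\,\dd\lambda-v\,\dd v ,
\end{equation}
where $\omega$ is smooth and basic. The linear part of $L$ is $x\odot b$, so $\omega=\dd q+O(|x|^2)$.

Since $D_L=4q\phi(2v+q\phi)$, the Taylor series of $\phi$ is nonzero. Write $\phi=v^j\psi$ with $\psi$ smooth and $j\ge0$ maximal. Then $\psi|_{v=0}$ is a nonzero germ. For $j\ge1$ put
\[
c=\frac\lambda v=1+qv^{j-1}\psi,\qquad \nu=\frac{1+c}2\,\psi,\qquad\text{so that}\quad c^2-1=2qv^{j-1}\nu .
\]
Let $\kappa=\nu$ if $j=1$, and $\kappa=\psi$ otherwise. Then
\begin{equation}\label{lam}
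\lambda=v\sqrt{1+2\kappa q}\quad(j=1),\qquad\qquad\lambda=v+\kappa qv^j\quad(j\ne1).
\end{equation}

\textbf{Step 4: $\kappa(0)\ne0$, and for $n\ge3$ the function $\kappa$ is constant on $\{v=0\}$.}
Let $n=2$. Then $\lambda=v+v^{j+1}f$ with $f=u\psi$. Evaluate the second equation of~\eqref{omega} on $\partial_v$, divide by $v^{j+1}$ and put $v=0$. The result is
\[
f_u\,\omega(\partial_v)=2f-uf_u+\delta f(f-uf_u),
\]
where $\delta=1$ if $j=0$ and $\delta=0$ otherwise. On this line $\omega(\partial_v)=u+O(u^2)$ and $f=O(u)$. Hence $uf_u=(1+u\,r(u))f$ with $r$ smooth, that is, $\psi_u=r\psi$. A nonzero solution of this equation has no zeros. So $\kappa(0)=\psi(0)\ne0$.

Let $n\ge3$, and write $\omega$ in the form~\eqref{basic}. Taking the trace in~\eqref{omega} gives
\[
v\omega_2=2\lambda-E\lambda=v-qE\phi .
\]
So $E\phi=0$ on $\{v=0\}$, and $\phi$ is constant there. This settles the case $j=0$.

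For $j\ge1$, the coefficient of $\dd v$ in the second equation of~\eqref{omega} gives
\[
v\,\omega_1\partial_2c=(c-Ec)(c+v\,\partial_1c)-1 .
\]
Using $Ec=v\,\partial_1c+2q\,\partial_2c$, we rewrite this as
\[
c^2-1-2qc\,\partial_2c=v\,\bigl(\omega_1\,\partial_2c+Ec\;\partial_1c\bigr).
\]
The left side equals $-2q^2v^{j-1}\partial_2\nu$. The right side is divisible by $v^j$, because $\partial_2c$ and $Ec$ are divisible by $v^{j-1}$. Hence $\partial_2\nu=0$ on $\{v=0\}$, so $\nu$ is constant there. This constant is nonzero because $\psi|_{v=0}\not\equiv0$. Since $\psi=\nu$ on $\{v=0\}$ when $j\ge2$, the claim follows for all $j$.

\textbf{Step 5: the normal form.}
Keep $v$ and $z$, and set
\[
\tilde u=\kappa u+\frac{\kappa-\kappa(0)}{2v}\,Q(z),\qquad\tilde Q=\kappa(0)\,Q .
\]
For $n=2$ the terms with $Q$ are absent. By Step~4 this is a smooth change of coordinates, and $\tilde uv+\frac12\tilde Q=\kappa q$. So~\eqref{lam} holds in the new coordinates with $\kappa=1$.

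The change preserves $\cD=\bigcap_i\ker\dd(z^i/v)$ and the relation $\sigma=v^2$. Hence both equations~\eqref{omega} remain valid. They determine $L$, because $\lambda_u\ne0$ for $v\ne0$. For $j\ne1$ we have $\lambda_u=v^{j+1}$ and $2\lambda-E\lambda=v-jqv^j$. For $j=1$ we have $\lambda_u=v^2/c$ and $2\lambda-E\lambda=v/c$, where $c=\sqrt{1+2q}$. Solving for $\omega$ gives $(\mathrm C_j)$ in each case.

\medskip
\textbf{Existence of compatible metrics.}
The operators (A), (B), $(\mathrm C_0)$ and $(\mathrm C_\infty)$ have the form~\eqref{flat}. Consider $(\mathrm C_j)$ with $1\le j<\infty$. On the domain $\{v>0,\ q>0\}$ put
\[
c=\lambda/v=\cosh\vartheta\quad(\vartheta>0),\qquad\lambda_\pm=ve^{\pm\vartheta}.
\]
The normal form satisfies~\eqref{omega}, so $L^*\dd v=v\,\dd\lambda$, $\ L^*\dd\lambda=2\lambda\,\dd\lambda-v\,\dd v$ and $L^*\dd(z^i/v)=0$. From $(\lambda_\pm-\lambda)\dd\lambda_\pm=\lambda_\pm\dd\lambda-v\,\dd v$ we get $L^*\dd\lambda_\pm=\lambda_\pm\dd\lambda_\pm$. Thus $L=\operatorname{diag}(\lambda_+,\lambda_-,0,\dots,0)$ in the coordinates $(\lambda_+,\lambda_-,z/v)$. By~\eqref{glue}, it is compatible there with the Levi-Civita metric
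\[
g=\frac{\lambda_+-\lambda_-}4\left(\frac{\dd\lambda_+^2}{\lambda_+^{j+2}}-\frac{\dd\lambda_-^2}{\lambda_-^{j+2}}\right)+\lambda_+\lambda_-\,Q\bigl(\dd(z/v)\bigr).
\]

We show that $g$ extends to the origin. Let $\eta=2\,\dd u\,\dd v+Q(\dd z)$. The second summand of $g$ equals $\eta-2\,\dd v\,\dd(q/v)$. The first summand equals
\[
2v^{-j}\,T\,\dd v\,\dd c-U\,\bigl(v^{-j-1}(c^2-1)\,\dd v^2+v^{1-j}\,\dd c^2\bigr).
\]
Here $T=\cosh j\vartheta$ and $U=\sinh j\vartheta/\sinh\vartheta$ are the Chebyshev polynomials in $c$, with values $1$ and $j$ at $c=1$.

For $j=1$ we obtain $g=\eta-\dd c^2$. For $j\ge2$ we have $c-1=qv^{j-1}$, and
\[
g=\eta+\frac{2(T-1)}v\,\dd v\,\dd q+\frac{q\bigl(2(j-1)T+2-(c+1)U\bigr)}{v^2}\,\dd v^2-Uv^{j-3}\bigl(v\,\dd q+(j-1)q\,\dd v\bigr)^2 .
\]
Both numerators are divisible by $c-1$, so this expression is polynomial when $j\ge3$. When $j=2$, the poles cancel and $g=\eta+4q\,\dd v\,\dd q-2cv\,\dd q^2$.

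In every case $g$ is analytic near the origin and $g(0)=\eta$. Self-adjointness and~\eqref{comp} hold on a nonempty open subset of any small ball about the origin. By analyticity they hold on the whole ball.

\medskip
\textbf{Equivalence of the normal forms.}
The lowest-order terms of $\lambda$, $D_L$ and $L$ at $P$ are invariantly defined on $T_PM$. Type (B) is the only one with $\dd\lambda(0)=0$, and there $\lambda=q$. In type (A) we have $D_L=8q$. In type $(\mathrm C_j)$ with $j<\infty$, the lowest-order terms of $\lambda$ and $D_L$ are $v$ and $8qv^{j+1}$. In all these cases we recover the label and the form $q$.

Type $(\mathrm C_\infty)$ is the only one with $D_L\equiv0$. Here $L$ is linear, and $L(x)x-\lambda x=2q\,\partial_u$ determines $q$ up to a nonzero factor. Changing the signs of both the form and the vector $\partial_u$ leaves this operator unchanged.

Conversely, normal forms with the same label and signature differ by a linear change of coordinates. \qed

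\subsection{Proof of Theorem~\ref{thm:diag}}

Split a compatible pair $(g,L)$ according to the distinct eigenvalues of $L(P)$. Each $L_i$ is scalar at $P$. So it is one-dimensional, or constant, or described by Theorem~\ref{thm:main}. The converse follows by gluing. This proves assertion~1.

At $P$ the operators $\chi_k(L_i)$ in~\eqref{glue} are nonzero scalars. Hence all $h_i$ are definite if $g$ is Riemannian. Conversely, definite metrics $h_i$ glue to a Riemannian metric once their signs are chosen suitably. With Remark~\ref{rem:riem}, this proves assertion~2.

A factor of dimension $d$ has a constant eigenvalue of multiplicity at least $d-2$. Under the hypothesis of assertion~3 we therefore have $d\le3$. Eigenvalues of different factors do not meet near $P$, so $\Delta_L$ is the stated union. For $d=3$, constant operators and the types (B) and $(\mathrm C_\infty)$ have a multiple eigenvalue everywhere and are excluded.

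For the remaining types $\chi(t)=t(t^2-2\lambda t+\sigma)$. The singular set is $\{\sigma(\lambda^2-\sigma)=0\}$, which gives the last column of Table~\ref{tab}. Off this set, the formulas in the table show that $\lambda$, $\sigma$ and the third coordinate have independent differentials. By~\eqref{N}, the differentials of the two roots are eigencovectors of $L$. The differential of the third coordinate annihilates $x$ and $b$, so it is an eigencovector with eigenvalue $0$. \qed

\subsection{Proof of Theorem~\ref{thm:wild}}

In~\cite{AB}, the eigenvalues of $L$ are expressed through the flow of an analytic vector field on the line, taken at real or imaginary time. A smooth flow cannot be evaluated at imaginary time. We overcome this by Gaussian averaging, the standard way of producing analytic vectors for a one-parameter group.

Choose a compactly supported $f\in C^\infty(\R)$ whose zero set coincides with $K$ near $0$. Let $\varphi_s$ be the flow of $f(y)\partial_y$. Then $\partial_y\varphi_s>0$ and $\partial_s\varphi_s=f(y)\,\partial_y\varphi_s$. By Gronwall's inequality, each $y$-derivative of $\varphi_s$ grows at most exponentially in $|s|$. Hence
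\[
X(\tau,y)=\int_\R e^{-(s-\tau)^2}\varphi_s(y)\,\dd s
\]
is smooth on $\mathbb C\times\R$ and entire in $\tau$. Integration by parts gives $X_\tau=fX_y$.

Split $X$ into its even and odd parts, $X=\lambda(\tau^2,y)+\tau B(\tau^2,y)$. The functions $\lambda(x,y)$ and $B(x,y)$ are smooth and real on $\R^2$. The equation $X_\tau=fX_y$ becomes
\[
B+2xB_x=f\lambda_y,\qquad 2\lambda_x=fB_y .
\]
Integrating the first equation gives $B=fN$, where $N=\int_0^1\lambda_y(s^2x,y)\,\dd s$. We have $N(0,y)=\lambda_y(0,y)>0$ and
\begin{equation}\label{ex}
N+2xN_x=\lambda_y,\qquad f\,(fN)_y=2\lambda_x .
\end{equation}
Near the origin set
\[
g=2N\,\dd x\,\dd y,\qquad
L=\begin{bmatrix}\lambda&2xN\\ \frac12f^2N&\lambda\end{bmatrix}.
\]
After lowering an index, $L_{xx}=\frac12f^2N^2$, $L_{yy}=2xN^2$ and $L_{xy}=\lambda N$. The only nonzero Christoffel symbols are $\Gamma^x_{xx}=N_x/N$ and $\Gamma^y_{yy}=N_y/N$. So~\eqref{comp} reduces to $\partial_yL_{xx}=2N\lambda_x$ and $\partial_xL_{yy}=2N\lambda_y$, which is~\eqref{ex}.

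The discriminant of $L$ is $4xf^2N^2$, and $L$ is scalar exactly where $x=f(y)=0$. This proves the first statement. A Cantor set $K$ with positive measure in every neighbourhood of $0$ gives a singular set of positive measure. Finally, the Cantor--Bendixson rank of the origin in the set of scalar points is a topological invariant of the germ. For a suitable countable compact $K$, it equals any prescribed countable ordinal. \qed

\end{document}
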